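# Induced forbidden subposets with size restrictions: a sharp quadratic bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be a poset with an order-preserving colouring by $k$ colours. Nagy proved that every family of more than $C\binom{n}{\lfloor n/2\rfloor}$ subsets of $[n]$ contains a copy of $P$ in which elements of equal colour become sets of equal size, where $C$ depends only on $P$. We prove that the copy can also be required to be induced, with $C=112\,k\dim_2(P)\le 112|P|^2$. Both expressions are best possible up to an absolute constant. Without size restrictions, this gives $\mathrm{La}^*(n,P)\le 112\,h(P)\dim_2(P)\binom{n}{\lfloor n/2\rfloor}$. So the constant in the Methuku–Pálvölgyi theorem is at most quadratic in $|P|$, and linear for bounded height. The previous bounds were exponential and polynomial, respectively.

## 1. Introduction

Write $M_n=\binom{n}{\lfloor n/2\rfloor}$. The *Lubell mass* of a family $\mathcal F$ on an $n$-element ground set is
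$$\lambda(\mathcal F)=\sum_{F\in\mathcal F}\binom{n}{|F|}^{-1}.$$
It is the expected number of members of $\mathcal F$ on a uniformly random maximal chain, and $|\mathcal F|\le\lambda(\mathcal F)M_n$.

Throughout, $P$ is a finite poset with at least two elements, and $h(P)$ is the size of its longest chain. An injection $f:P\to\mathcal F$ is a *weak copy* of $P$ if $p\le q$ implies $f(p)\subseteq f(q)$. It is an *induced copy* if the converse also holds. Let $\mathrm{La}^*(n,P)$ be the largest size of a family in $2^{[n]}$ with no induced copy of $P$. Let $\Lambda^*(P)$ be the supremum of the Lubell masses of such families, over all $n$.

The *2-dimension* $\dim_2(P)$ is the least $d$ such that $Q_d=2^{[d]}$ contains an induced copy of $P$. The map $p\mapsto\{q:q\le p\}$ shows that $\dim_2(P)\le|P|$.

A *$k$-colouring* of $P$ is a surjection $c:P\to[k]$ such that $p<q$ implies $c(p)<c(q)$. A weak or induced copy $f$ is a *$c$-copy* if $|f(p)|=|f(q)|$ whenever $c(p)=c(q)$.

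### Previous results

Nagy's general theorem [10, Theorem 3.2] says that a family with no weak $c$-copy of $P$ has size $O_P(M_n)$. He notes that this neither implies nor follows from the corresponding theorem for induced copies. Gerbner, Methuku, Nagy, Patkós and Vizer [4] later found the asymptotics for some tree posets coloured by rank.

For induced copies without size restrictions, the best general results we know of are these.

- Methuku and Pálvölgyi [8] proved that $\mathrm{La}^*(n,P)\le C_PM_n$. Their constant is typically exponential in $|P|$; see the discussion in [11].
- Lu and Milans [6] proved that $\Lambda^*(P)\le4|P|+O(\sqrt{|P|})$ when $h(P)\le2$.
- Méroueh [7] proved that $\Lambda^*(P)$ is always finite. His bound is at least exponential in $|P|$.
- Tomon [11] proved that $\mathrm{La}^*(n,P)\le|P|^{c_h}M_n$ for posets of height $h$ and large $n$, where $c_h=2^{O(h\log h)}$. He pointed out that it is unknown whether $C_P$ can be taken linear in $|P|$.

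### New results

**Theorem 1.** *Let $c$ be a $k$-colouring of $P$. If $\mathcal F\subseteq2^{[n]}$ contains no induced $c$-copy of $P$, then*
$$\lambda(\mathcal F)\le112\,k\dim_2(P).$$
*In particular, $|\mathcal F|\le112\,k\dim_2(P)\,M_n\le112\,|P|^2M_n$.*

Theorem 1 implies the theorems of Nagy, of Methuku and Pálvölgyi, and of Méroueh. Its dependence on $P$ is optimal. To state this, put
$$s(a)=\min\Big\{s\ge0:\binom{s}{\lfloor s/2\rfloor}\ge a\Big\},$$
so that $s(a)\sim\log_2a$ as $a\to\infty$.

**Theorem 2.** *For all $k\ge2$ and $m\ge1$ there is a poset $P$ of height two, with a $k$-colouring $c$, such that*
$$|P|=2(m+k-1),\qquad \dim_2(P)\le m+s(k),$$
*and no union of $(k-1)m$ consecutive levels of $2^{[n]}$ contains an induced $c$-copy of $P$.*

The $(k-1)m$ middle levels contain $((k-1)m-o(1))M_n$ sets. For $m\ge s(k)$ we have $(k-1)m\ge k\dim_2(P)/4$, and for $m=k-1$ we have $(k-1)m=|P|^2/16$. Hence the best constant valid for all coloured posets with at most $N$ elements is $\Theta(N^2)$.

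Now colour each $p\in P$ by the size of the longest chain with top element $p$. This uses $h(P)$ colours, so Theorem 1 gives the upper bounds below.

**Corollary 3.** *For every $P$ and every $n$,*
$$\mathrm{La}^*(n,P)\le112\,h(P)\dim_2(P)\,M_n,\qquad \dim_2(P)\le\Lambda^*(P)\le112\,h(P)\dim_2(P).$$

The lower bound holds because, for $d=\dim_2(P)$, the family $2^{[d-1]}$ has mass $d$ and contains no induced copy of $P$.

Corollary 3 replaces Tomon's $|P|^{c_h}$ by $112h|P|$. It also determines $\Lambda^*(P)$ up to a constant factor for every poset of bounded height. For cubes it gives $\mathrm{La}^*(n,Q_d)\le112\,d(d+1)M_n$. This is the same order as the bound of Grósz, Methuku and Tompkins [5] gives for weak copies of $Q_d$.

There is also a Ramsey consequence. Let $R_r(P)$ be the least $n$ such that, in every partition of $2^{[n]}$ into $r$ parts, some part contains an induced copy of $P$. Some part has mass at least $(n+1)/r$, so Corollary 3 gives the following.

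**Corollary 4.** *$R_r(P)\le112\,r\,h(P)\dim_2(P)$. In particular, $R_r(Q_d)\le112\,r\,d(d+1)$.*

Axenovich and Walzer [1] proved that $R_r(P)=O_P(r)$ and that $R_2(Q_d)=O(d^2)$. The latter is still the best known order [3]. Corollary 4 achieves both dependences at once.

Finally, for weak copies we determine the best constant in terms of the sizes of the colour classes, up to an additive $4k$.

**Proposition 5.** *Let the colour classes of $(P,c)$ have sizes $a_1,\dots,a_k$, and put $S=\sum_i s(a_i)$. If $\mathcal F$ has no weak $c$-copy of $P$, then $\lambda(\mathcal F)\le S+4k$. If $a_1=a_k=1$ and any two elements of different colours are comparable, then no union of $S$ consecutive levels contains a weak $c$-copy of $P$.*

For comparison, when all $a_i\ge2$, Nagy's proof gives the constant $\sum_i3(\lceil\log_3(a_i-1)\rceil+1)$. For large classes this is about $1.89\,S$.

### Method

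Lu and Milans [6] introduced the idea of exchanging elements of a set to obtain other members of the family of the same size ("pivots"). They combined it with shattering. Méroueh [7] iterated such exchanges in nested intervals. Exchanges preserve size, so this approach is well suited to size restrictions. However, each step of his iteration keeps only the upper or the lower half of an interval, and so may lose half of the mass.

We add two ingredients. First, the Frankl–Pach theorem supplies all $2^d$ exchanges on a random $d$-set $X$ at a total cost of $O(d)$ in mass. Second, we prove a statement about the average over $X$. This lets us recurse into both halves with the same $X$ and join the results, so the losses add instead of multiplying. All proofs are self-contained, and we have not optimised the constant 112.

## 2. Towers

Fix $d\ge1$. Let $V$ be a set of size $n\ge d$, let $\mathcal F\subseteq2^V$, and let $X$ be a $d$-subset of $V$. A family *shatters* $X$ if every subset of $X$ equals $F\cap X$ for some member $F$.

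An *$X$-block* is a family of sets of equal size that shatters $X$. An *$X$-tower of height $j$* is a sequence $\mathcal B_1,\dots,\mathcal B_j$ of $X$-blocks such that
$$F\setminus X\subseteq G\setminus X\qquad\text{whenever }F\in\mathcal B_i,\ G\in\mathcal B_{i'},\ i<i'.$$

Let $\kappa(\mathcal F,X)\ge0$ be the largest height of an $X$-tower whose blocks are subfamilies of $\mathcal F$. This is finite. Indeed, $\mathcal B_i$ has a member disjoint from $X$ and $\mathcal B_{i+1}$ has a member containing $X$, so the set size grows by at least $d$ from each block to the next.

Define an increasing function $\varphi$ by
$$\varphi(0)=1,\qquad\varphi(j)=4j-1\quad(j\ge1).$$

**Theorem 6.** *If $X$ is a uniformly random $d$-subset of $V$, then*
$$\lambda(\mathcal F)\le28d\cdot\mathbb E\,\varphi\big(\kappa(\mathcal F,X)\big).$$

**Proof of Theorem 1 from Theorem 6.** Let $d=\dim_2(P)$ and suppose that $\lambda(\mathcal F)>112kd$. Since $\lambda(\mathcal F)\le n+1$, we have $n\ge d$. Since $\varphi(k-1)<4k$, Theorem 6 gives a $d$-set $X$ and an $X$-tower $\mathcal B_1,\dots,\mathcal B_k$ in $\mathcal F$.

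Take an induced copy $\sigma:P\to2^X$. For each $p\in P$, choose $f(p)\in\mathcal B_{c(p)}$ with $f(p)\cap X=\sigma(p)$. Elements of equal colour receive sets of equal size.

If $p<q$, then $c(p)<c(q)$, so $f(p)\setminus X\subseteq f(q)\setminus X$. Also $\sigma(p)\subseteq\sigma(q)$, and therefore $f(p)\subseteq f(q)$. Conversely, $f(p)\subseteq f(q)$ implies $\sigma(p)\subseteq\sigma(q)$, and hence $p\le q$. In particular $f$ is injective, and it is an induced $c$-copy of $P$. ∎

For $A\subseteq V$ write
$$\mathcal F/A=\{F\setminus A:A\subseteq F\in\mathcal F\},\qquad\overline{\mathcal F}=\{V\setminus F:F\in\mathcal F\}.$$
The ground set of $\mathcal F/A$ is $V\setminus A$, and its Lubell mass is computed there. Three facts follow directly from the definition of a tower. In the last two, $A$ is disjoint from $X$.

**(T1)** Complementing all sets of an $X$-tower and reversing the order of its blocks gives an $X$-tower. In particular, $\kappa(\overline{\mathcal F},X)=\kappa(\mathcal F,X)$.

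**(T2)** Adding $A$ to every set of an $X$-tower in $\mathcal F/A$ gives an $X$-tower in $\mathcal F$ consisting of supersets of $A$.

**(T3)** An $X$-tower consisting of subsets of $A\cup X$, followed by an $X$-tower consisting of supersets of $A$, is an $X$-tower.

## 3. Finding one block

The first lemma is a form of the Frankl–Pach theorem [2]. We include the standard linear algebra proof.

**Lemma 7.** *Let $\mathcal G$ be a family of $d$-subsets of a set $U$. At most $\binom{|U|}{d-1}$ members of $\mathcal G$ are not shattered by $\mathcal G$.*

**Proof.** Let $\mathcal N$ be the family of these members, and suppose that $|\mathcal N|>\binom{|U|}{d-1}$. Then there are reals $(\alpha_Z)_{Z\in\mathcal N}$, not all zero, such that
$$g(T):=\sum_{Z\in\mathcal N,\ Z\supseteq T}\alpha_Z$$
vanishes for every $(d-1)$-set $T\subseteq U$. It then vanishes whenever $|T|<d$, because
$$(d-|T|)\,g(T)=\sum_{T'\supseteq T,\ |T'|=d-1}g(T').$$
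Choose $X\in\mathcal N$ with $\alpha_X\ne0$, and note that $g(X)=\alpha_X$. For every $W\subseteq X$, inclusion–exclusion gives
$$\sum_{Z\in\mathcal N,\ Z\cap X=W}\alpha_Z=\sum_{W\subseteq T\subseteq X}(-1)^{|T\setminus W|}g(T)=(-1)^{d-|W|}\alpha_X\ne0.$$
So some $Z\in\mathcal N$ has $Z\cap X=W$. Thus $\mathcal G$ shatters $X$, contradicting $X\in\mathcal N$. ∎

### The stopping procedure

Assume that $n\ge2d$, and put $u=\lceil n/2\rceil$, so that $u\le n-d$. Let $v_1,\dots,v_n$ be a uniformly random ordering of $V$, and set
$$B_t=\{v_1,\dots,v_t\},\qquad X=\{v_{n-d+1},\dots,v_n\}.$$
Call $t$ a *hit* if $u\le t\le n-d$ and $B_t\in\mathcal F$. We make the following definitions.

- $H$ is the event that there are at least $6d$ hits.
- $\tau$ is the $6d$-th smallest hit if $H$ occurs, and $\tau=n-d$ otherwise.
- $A=B_\tau$.
- $D$ is the event that $H$ occurs but $\mathcal F$ contains no $X$-block consisting of subsets of $A\cup X$.

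Thus $A$ is always an initial segment of $v_1,\dots,v_{n-d}$ of size at least $n/2$.

**Lemma 8.** *The procedure has the following properties.*

*(a) Conditioned on $A$ and on whether $H$ occurs, $X$ is a uniformly random $d$-subset of $V\setminus A$.*

*(b) $\lambda(\{F\in\mathcal F:|F|\ge n/2\})\le7d+\mathbb E[\mathbf 1_H\,\lambda(\mathcal F/A)]$.*

*(c) $\mathbb P(D)\le1/8$.*

**Proof.** Whether $\tau=t$, and in that case whether $H$ occurs, is determined by $v_1,\dots,v_t$. Hence, conditioned on $\tau$ and $v_1,\dots,v_\tau$, the remaining elements form a uniformly random ordering of $V\setminus A$. This proves (a). It also shows that the conditional expectation of
$$L=|\{t:\tau\le t\le n,\ B_t\in\mathcal F\}|$$
is $\lambda(\mathcal F/A)$.

The left side of (b) is the expected number of $t\in\{u,\dots,n\}$ with $B_t\in\mathcal F$. If $H$ occurs, this number is $6d-1+L$. Otherwise it is at most $(6d-1)+d$. So it is always at most $7d+\mathbf 1_HL$, and (b) follows.

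For (c), call a hit $t$ *bad* if $\mathcal F$ contains no $X$-block consisting of subsets of $B_t\cup X$. Fix $t$ with $u\le t\le n-d$, and condition only on the set $U=B_t\cup X$. Then $X$ is a uniformly random $d$-subset of $U$. Put
$$\mathcal G=\{Z\subseteq U:|Z|=d,\ U\setminus Z\in\mathcal F\}.$$
The index $t$ is a hit exactly when $X\in\mathcal G$. If $\mathcal G$ shatters $X$, then $\{U\setminus Z:Z\in\mathcal G\}$ is an $X$-block in $\mathcal F$, so $t$ is not bad. By Lemma 7,
$$\mathbb P(t\text{ is a bad hit})\le\binom{t+d}{d-1}\Big/\binom{t+d}{d}=\frac d{t+1}.$$
The expected number of bad hits is therefore at most
$$\sum_{t=u}^{n-d}\frac d{t+1}\le d\ln\frac nu\le d\ln2.$$
If $D$ occurs, then the first $6d$ hits are all bad, because $B_t\subseteq A$ for each of them. Markov's inequality gives $\mathbb P(D)\le(\ln2)/6<1/8$. ∎

## 4. Proof of Theorem 6

We use three immediate properties of $\varphi$:
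$$\varphi(i)+\varphi(j)=\varphi(i+j)-1\qquad(i,j\ge1),\tag{1}$$
$$\varphi(i)+\varphi(j)\le\varphi(i+j)+1\qquad(i,j\ge0),\tag{2}$$
$$\varphi(j+1)\ge\varphi(j)+2\qquad(j\ge0).\tag{3}$$

Fix $d$ and use induction on $n\ge d$. If $n<2d$, then $\lambda(\mathcal F)\le n+1\le2d$, and the theorem holds because $\varphi\ge1$. So assume that $n\ge2d$.

**Step 1: run the procedure in both directions.** Let $v_1,\dots,v_n$ be a uniformly random ordering of $V$. Apply the stopping procedure to $\mathcal F$ with this ordering, obtaining $X,A,H,D$. Apply it also to $\overline{\mathcal F}$ with the ordering
$$v_{n-d},v_{n-d-1},\dots,v_1,\ v_{n-d+1},\dots,v_n,$$
obtaining $A',H',D'$. The second ordering is also uniformly random, and it gives the same set $X$. The two runs are dependent, but we will only apply Lemma 8 to each run separately.

Define the random variables
$$K=\kappa(\mathcal F,X),\qquad J=\kappa(\mathcal F/A,X),\qquad J'=\kappa(\overline{\mathcal F}/A',X),$$
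$$Y=\mathbf 1_H\,\varphi(J),\qquad Y'=\mathbf 1_{H'}\,\varphi(J').$$

We have $d\le|V\setminus A|<n$, so the induction hypothesis applies to $\mathcal F/A$ for every possible value of $A$. Together with Lemma 8(a), it gives
$$\mathbb E[\mathbf 1_H\,\lambda(\mathcal F/A)]\le28d\,\mathbb EY.$$
In the same way, $\mathbb E[\mathbf 1_{H'}\,\lambda(\overline{\mathcal F}/A')]\le28d\,\mathbb EY'$.

For each $F\in\mathcal F$, either $F$ or its complement has size at least $n/2$. Complementation preserves Lubell mass. Adding Lemma 8(b) for the two runs therefore gives
$$\lambda(\mathcal F)\le14d+28d\,\mathbb E[Y+Y'].\tag{4}$$

**Step 2: join the towers.** The sets $A$ and $A'$ are an initial and a final segment of $v_1,\dots,v_{n-d}$, each of size at least $n/2$. Hence $A\cup A'=V\setminus X$.

By (T2), $\mathcal F$ contains an $X$-tower of height $J$ consisting of supersets of $A$. By (T2) and (T1), it also contains an $X$-tower of height $J'$ consisting of sets disjoint from $A'$. These sets are subsets of $A\cup X$, so (T3) gives
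$$K\ge J+J'.\tag{5}$$

If $H$ occurs and $D$ does not, then $\mathcal F$ contains an $X$-block of subsets of $A\cup X$. By (T3) it can be placed below the tower of height $J$. The same argument applies to $\overline{\mathcal F}$, and $\kappa(\overline{\mathcal F},X)=K$. Thus
$$K\ge J+1\ \text{ on }H\setminus D,\qquad K\ge J'+1\ \text{ on }H'\setminus D'.\tag{6}$$

**Step 3: a pointwise inequality.** We claim that every outcome satisfies
$$Y+Y'\le\varphi(K)-1+2\cdot\mathbf 1_{D\cup D'}.\tag{7}$$
On $D\cup D'$, this follows from (2) and (5). Outside $D\cup D'$ there are three cases.

1. If $Y=Y'=0$, then (7) holds because $\varphi(K)\ge1$.
2. If $J,J'\ge1$, then (7) follows from (1) and (5).
3. Otherwise $\max(Y,Y')>0$, and $\min(Y,Y')\le1$ because one of $J,J'$ is zero. By symmetry assume that $Y\ge Y'$. Then $H$ occurs, $Y=\varphi(J)$ and $Y'\le1$. By (6) and (3),
$$\varphi(K)\ge\varphi(J+1)\ge Y+2\ge Y+Y'+1.$$

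This proves (7).

**Step 4: take expectations.** By Lemma 8(c), $\mathbb P(D\cup D')\le1/4$. So (7) gives $\mathbb E[Y+Y']\le\mathbb E\varphi(K)-\frac12$. Substituting into (4),
$$\lambda(\mathcal F)\le14d+28d\Big(\mathbb E\varphi(K)-\frac12\Big)=28d\,\mathbb E\varphi(K).$$
This completes the induction. ∎

## 5. Sharpness: proof of Theorem 2

Let $E$ be a set of size $s(k)\ge2$ disjoint from $[m]$. Choose distinct sets $T_1,\dots,T_{k-1}\subseteq E$ of size $\lfloor s(k)/2\rfloor$. They are nonempty proper subsets of $E$. Let $P$ consist of the following sets, ordered by inclusion:
$$x_j=\{j\},\qquad y_j=([m]\setminus\{j\})\cup E\qquad(1\le j\le m),$$
$$p_i=T_i,\qquad q_i=T_i\cup[m]\qquad(1\le i\le k-1).$$
Then $|P|=2(m+k-1)$ and $\dim_2(P)\le m+s(k)$. The strict relations are exactly
$$x_j<y_l\ \ (j\ne l),\qquad x_j<q_i,\qquad p_i<y_j,\qquad p_i<q_i.$$
So $P$ has height two, and the following is a $k$-colouring:
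$$c(x_j)=1,\qquad c(y_j)=k,\qquad c(p_i)=i,\qquad c(q_i)=i+1.$$

Let $f$ be an induced $c$-copy of $P$. The elements $x_j,y_j$ form a standard example, and we first extract $m$ distinct points from it, as Lu and Milans do in [6]. Since $x_j\not\le y_j$, we can choose $e_j\in f(x_j)\setminus f(y_j)$. For $l\ne j$ we have $e_l\in f(x_l)\subseteq f(y_j)$, so $e_l\ne e_j$.

For all $i$ and $j$ we have $f(x_j)\subseteq f(q_i)$ and $f(p_i)\subseteq f(y_j)$. Hence $e_1,\dots,e_m\in f(q_i)\setminus f(p_i)$. Since also $f(p_i)\subseteq f(q_i)$, we get
$$|f(q_i)|\ge|f(p_i)|+m\qquad(1\le i\le k-1).$$
The colouring forces $|f(p_{i+1})|=|f(q_i)|$ for $1\le i\le k-2$. Therefore
$$|f(q_{k-1})|-|f(p_1)|\ge(k-1)m,$$
which is impossible within $(k-1)m$ consecutive levels. ∎

## 6. Weak copies: proof of Proposition 5

The upper bound follows the scheme of Nagy's proof, with a sharper estimate for a single colour class. For related results on complete multilevel posets, see Patkós [9].

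**Lemma 9.** *If $\mathcal G\subseteq2^{[N]}$ has at most $a$ members of each size, then $\lambda(\mathcal G)\le s(a)+4$.*

**Proof.** Put $b=\lfloor s(a)/2\rfloor$. Then $a\le\binom{2b+1}{b}=\frac12\binom{2b+2}{b+1}$. For $j\ge1$ with $b+j\le N/2$,
$$\binom N{b+j}\ge\binom{2b+2j}{b+j}\ge2^{j-1}\binom{2b+2}{b+1}\ge2^ja.$$
So the sets of size at most $N/2$ contribute at most $(b+1)+\sum_{j\ge1}2^{-j}=b+2$ to the mass. By symmetry, so do the sets of size at least $N/2$. The total is at most $2b+4\le s(a)+4$. ∎

**Upper bound.** Suppose that $\lambda(\mathcal F)>\sum_{i=1}^k(s(a_i)+4)$. We show by induction on $k$ that $\mathcal F$ has subfamilies $\mathcal A_1,\dots,\mathcal A_k$ such that

- $\mathcal A_i$ consists of $a_i$ sets of equal size, and
- for $i<j$, each member of $\mathcal A_i$ is a proper subset of each member of $\mathcal A_j$.

Such subfamilies give a weak $c$-copy of $P$. The case $k=0$ is vacuous.

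For $k\ge1$, let $\mathcal D$ consist of those $A\in\mathcal F$ for which $\mathcal F\cap2^A$ has at most $a_1$ members of each size. Condition on the largest member $A$ of $\mathcal D$ on a random maximal chain, if there is one. The part of the chain below $A$ is then uniformly random, so Lemma 9 gives $\lambda(\mathcal D)\le s(a_1)+4$.

Hence $\mathcal F'=\mathcal F\setminus\mathcal D$ has mass greater than $\sum_{i=2}^k(s(a_i)+4)\ge0$. Conditioning on the smallest member of $\mathcal F'$ on a random maximal chain, we find $A\in\mathcal F'$ with $\lambda(\mathcal F'/A)\ge\lambda(\mathcal F')$. By induction, there are suitable $\mathcal A_2,\dots,\mathcal A_k$ consisting of supersets of $A$.

Since $A\notin\mathcal D$, the family $\mathcal F$ contains $a_1+1\ge2$ subsets of $A$ of equal size. They must be proper subsets of $A$, and any $a_1$ of them can serve as $\mathcal A_1$.

**Lower bound.** Given a weak $c$-copy, let $U_i$ be the union of its sets of colour $i$. For $i\ge2$, the sets of colour $i$ are $a_i$ distinct sets of equal size lying between $U_{i-1}$ and $U_i$. Hence $|U_i|-|U_{i-1}|\ge s(a_i)$. Since $s(a_1)=0$, summing gives $|U_k|-|U_1|\ge S$. Both $U_1$ and $U_k$ belong to the copy, because $a_1=a_k=1$. So the copy does not lie within $S$ consecutive levels. ∎

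## 7. What remains open

With size restrictions, Theorems 1 and 2 settle the worst-case order of the constant. Without them, we do not know whether $\Lambda^*(P)=O(|P|)$ holds for posets of unbounded height. Theorem 2 shows that no argument that also preserves arbitrary size restrictions can prove this.

The factor $h(P)$ in the bound on $\Lambda^*(P)$ cannot be replaced by an absolute constant. Otherwise the proof of Corollary 4 would give $R_2(Q_d)=O(d)$, whereas Gajdzica, Hodor and Micek [3] recently showed that these Ramsey numbers are superlinear.
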